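\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\title{Validity and Breakdown of Generalized Gutzwiller Approximation\\ in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the Gutzwiller wavefunction of degenerate bands in infinite dimensions without a series expansion. The generalized Gutzwiller approximation is proved under a single-site condition, and is shown to fail for strong Hund's-rule correlation. For half-filled bipartite lattices we derive the expressions which replace it.
\end{abstract}

\noindent
KEYWORDS: Gutzwiller wavefunction, degenerate bands, infinite dimensions, Brinkman-Rice transition

\bigskip

Okabe~\cite{Okabe} and B\"unemann and Weber~\cite{BW} extended the Gutzwiller approximation to any number of orbitals by counting configurations as if different sites were uncorrelated. B\"unemann, Gebhard and Weber~\cite{BGW}, following the single-band theory~\cite{MV}, then found that every diagram correcting this result vanishes in infinite dimensions. The approximation has since been regarded as exact in this limit, and later variational theories~\cite{AF}, including those with ghost orbitals~\cite{ghost}, build on that conclusion. The diagrammatic argument, however, takes the limit term by term, and cannot detect a phase transition of the wavefunction itself. Here we take the limit without expanding. We prove the approximation for a large class of correlators, show that it is false for others, and obtain the correct limit on half-filled bipartite lattices. A consequence, discussed last, is that on these lattices orbital degeneracy removes the Brinkman-Rice transition.

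Consider $N$ spin-orbitals $l$ on each of $L$ sites, with
\begin{equation}
H=\sum_{l}\sum_{i\ne j}t^l_{ij}c^\dagger_{il}c_{jl}+\sum_{i}C(I_i),
\qquad
|\Psi\rangle=\prod_i\eta(I_i)\,|\Psi_0\rangle .
\end{equation}
Here $I_i\subset\{1,\dots,N\}$ is the set of orbitals occupied at site $i$, and $\eta(I)>0$. We write $w=\eta^2$ and $Z=\langle\Psi|\Psi\rangle$. The state $|\Psi_0\rangle$ is a product of normalized Slater determinants, one for each band. Thus $(P_l)_{ij}=\langle\Psi_0|c^\dagger_{jl}c_{il}|\Psi_0\rangle$ is a projection, and we assume that its diagonal is a constant $n_l\in(0,1)$.

By the limit of infinite dimensions we mean any sequence of systems in which $N$, $n_l$, $w$ and $C$ are fixed, $\Tr(t^l)^2/L$ is bounded, and
\begin{equation}
\delta\equiv\max_l\frac1L\sum_{i\ne j}|(P_l)_{ij}|^4\to0 .
\label{limit}
\end{equation}
This includes the Fermi sea of the hypercubic lattice when first the side and then the dimension $d$ tend to infinity. Indeed, on the infinite lattice $\sum_{r\ne0}|P(r)|^2\le1/4$, and each $r\ne0$ has at least $2d$ images under the point group, so $\delta\le1/(32d)$. Finite tori approach the value for the infinite lattice, because $P(r)$ converges pointwise at fixed $\ell^2$ norm.

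In the Gutzwiller approximation~\cite{Okabe,BW,BGW} a site is in the configuration $I$ with probability
\begin{equation}
\nu(I)=x_0\,w(I)\prod_{l\in I}x_l ,
\label{nu}
\end{equation}
where $x_0,x_l>0$ are fixed by $\sum_I\nu(I)=1$ and $\sum_{I\ni l}\nu(I)=n_l$. The norm is approximated by
$Z_G=x_0^{-L}\prod_l[(n_l/x_l)^{n_l}(1-n_l)^{1-n_l}]^L$,
and the band-width reduction factor by $q_l=\kappa_l(\nu)^2$. For any positive distribution $\rho$ of $I$ we have defined
\begin{equation}
\kappa_l(\rho)=\frac{\sum_{I\not\ni l}\sqrt{\rho(I)\rho(I\cup l)}}{\sqrt{m_l(1-m_l)}},
\qquad m_l=\sum_{I\ni l}\rho(I).
\label{kappa}
\end{equation}

Let $\nu_\Psi$ be the true distribution of $I_i$ in the normalized state $|\Psi\rangle$, averaged over $i$, and let $(\gamma_l)_{ij}=\langle c^\dagger_{jl}c_{il}\rangle$ be the true density matrix. We say that $|\Psi\rangle$ \emph{has the limit} $(\nu^*,q_l)$ if
\begin{equation}
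\nu_\Psi\to\nu^*,\qquad
\|\gamma_l-n_l-q_l(P_l-n_l)\|_2^2=o(L),
\label{haslimit}
\end{equation}
where $\|A\|_2^2=\Tr A^\dagger A$. By the Schwarz inequality this implies
\begin{equation}
\frac{\langle H\rangle}{L}=\sum_lq_l\tilde\varepsilon_l+\sum_IC(I)\nu^*(I)+o(1),
\qquad \tilde\varepsilon_l=\frac1L\Tr t^lP_l .
\label{energy}
\end{equation}

The limit is governed by a single-site problem,
\begin{equation}
\Lambda=\max_v\ \E_\nu\prod_lv_l ,\qquad v_l\ge0,\quad \E_\nu v_l^2=1 .
\label{Lambda}
\end{equation}
Here $\E$ denotes an average, and the function $v_l(I)$ depends only on whether $l\in I$. The choice $v_l\equiv1$ shows that $\Lambda\ge1$. Each maximizer defines a distribution $\rho=\Lambda^{-1}\nu\prod_lv_l$, and we denote the set of these distributions by $\M$. Our first result holds for any lattice and any fillings.

\medskip\noindent
\textbf{(A)} \emph{If $v_l\equiv1$ is the only maximizer, then $(Z/Z_G)^{1/L}\to1$ and $|\Psi\rangle$ has the limit $(\nu,\kappa_l(\nu)^2)$. The hypothesis holds if, for every set $J$ of orbitals,}
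\begin{equation}
\sum_{I\supset J}\nu(I)\le\prod_{l\in J}n_l,\qquad
\sum_{I\cap J=\emptyset}\nu(I)\le\prod_{l\in J}(1-n_l).
\label{neg}
\end{equation}
\emph{In particular it holds if $\log\eta$ is a concave function of the electron number $|I|$.}
\medskip

For the other two results we assume particle-hole symmetry, in the following sense. First, $w(\bar I)=w(I)$, where $\bar I$ is the complement of $I$. Second, some diagonal matrix $s^0$ of signs anticommutes with every $S_l\equiv2P_l-1$. Then $n_l=1/2$ and $\nu\propto w$. The second condition holds for the half-filled hypercubic lattice of even side, if the zero-energy levels are filled so that just one of $k$ and $k+(\pi,\dots,\pi)$ is occupied. We put $\bar\rho(I)=\rho(\bar I)$, and $\sigma_l=+1$ or $-1$ according as $l$ is occupied or empty.

\medskip\noindent
\textbf{(B)} \emph{With particle-hole symmetry, $(Z/Z_G)^{1/L}\to\Lambda$ for every $w$. If $\Lambda>1$, the distribution $\nu$ is not a limit point of $\nu_\Psi$.}

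\medskip\noindent
\textbf{(C)} \emph{With particle-hole symmetry, suppose that $\M=\{\rho,\bar\rho\}$, possibly with $\rho=\bar\rho$. This is true for almost every symmetric $w$. Then $|\Psi\rangle$ has the limit}
\begin{equation}
\nu^*=\frac{\rho+\bar\rho}{2},\qquad
q_l=\frac{2}{\sqrt{m_l(1-m_l)}}\biggl(\sum_{I\not\ni l}\sqrt{\rho(I)\rho(I\cup l)}\biggr)^{2},
\label{newq}
\end{equation}
\emph{and}
\begin{equation}
\frac1L\sum_{i,j}|(S_l)_{ij}|^2\langle\sigma_{il}\sigma_{jl}\rangle\to-(2m_l-1)^2 .
\label{neel}
\end{equation}

Statement (B) says that $Z^{1/L}$ tends to $2^{-N/2}$ times the largest singular value of $w$, regarded as a $2\times\dots\times2$ tensor. The Gutzwiller approximation always uses the uniform singular vectors, which need not belong to the largest value. When they do not, eq.~(\ref{neel}) shows that N\'eel correlations of order one survive the limit, although neither $|\Psi_0\rangle$ nor $\eta$ has a staggered density or field. Equation~(\ref{newq}) can then be read as
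\begin{equation}
q_l=b_l\,\kappa_l(\rho)^2,\qquad b_l=2\sqrt{m_l(1-m_l)} .
\label{bq}
\end{equation}
The factor $\kappa_l^2$ is the old one, evaluated for polarized sites, and $b_l$ is the loss of hopping caused by the polarization.

The failure has a simple sufficient condition. With particle-hole symmetry we may write
\begin{equation}
v_l=\frac{1+u_l\sigma_l}{\sqrt{1+u_l^2}},\qquad
\E_\nu\prod_lv_l=1+\frac12\E_\nu\Bigl(\sum_lu_l\sigma_l\Bigr)^2-\sum_lu_l^2+O(u^4).
\label{u}
\end{equation}
Take $M$ orbitals with spin, $N=2M$, and choose $u_l=\pm u$ according to the spin. We find $\Lambda>1$ whenever
\begin{equation}
\E_\nu(N_\uparrow-N_\downarrow)^2>M ,
\end{equation}
where $N_\uparrow$ and $N_\downarrow$ count the electrons on a site. The approximation therefore fails once it predicts a local moment larger than that of $M$ independent spins $1/2$. This is impossible for $M=1$, but Hund's rule favors it for $M\ge2$.

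We now derive (A)--(C), beginning with an estimate for one band. Drop the index $l$. Let $p(X)$ be the probability of the occupation numbers $X=(X_1,\dots,X_L)$ in the Slater determinant. Let $\pi(X)$ be the corresponding probability for independent sites of density $n$, and put $F=p/\pi$. We claim that
\begin{equation}
\chi\equiv\E_\pi F^2=e^{o(L)} .
\label{chi}
\end{equation}

Put $K=(P-n)/\sqrt{n(1-n)}$. The products $\prod_{i\in A}(X_i-n)/\sqrt{n(1-n)}$, labeled by sets $A$ of sites, form an orthonormal basis with respect to $\pi$. By Wick's theorem their averages under $p$ are the principal minors $\det K_A$. Hence $\chi=G(1)\ge1$, where
\begin{equation}
G(\lambda)=\sum_A\lambda^{|A|}(\det K_A)^2 .
\end{equation}
The matrix $B_{ij}=|K_{ij}|^2$ is symmetric, with zero diagonal and unit row sums, and $\Tr B^2=o(L)$ by eq.~(\ref{limit}). Hadamard's inequality gives
\begin{equation}
(\det K_A)^2\le\prod_{i\in A}\sum_{j\in A}B_{ij}
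=\sum_{f:A\to A}\ \prod_{i\in A}B_{if(i)}\le1 .
\label{had}
\end{equation}
A map $f$ consists of disjoint cycles, with a tree attached to each site of a cycle. Give the edge $i\to j$ the weight $B_{ij}/4$, and let $\tau_h$ be the largest total weight of the trees of height at most $h$ at a given root. Allowing different branches to overlap, we get $\tau_0=1$ and
$\tau_{h+1}\le\max_j\prod_i(1+B_{ij}\tau_h/4)\le e^{\tau_h/4}$.
Thus $\tau_h\le2$ for all $h$. Summing over the cycles and using $\Tr B^k\le\Tr B^2$, we obtain
\begin{equation}
\log G(1/4)\le\sum_{k\ge2}\frac{\Tr B^k}{k\,2^k}\le\Tr B^2=o(L).
\label{small}
\end{equation}

To pass from $\lambda=1/4$ to $\lambda=1$ we locate the zeros of $G$. With $a=\sqrt{(1-n)/n}$ we have $K=aP-(1-P)/a$. For a diagonal matrix $z$, therefore,
\begin{equation}
\sum_A\det K_A\prod_{i\in A}z_i=\det(1+zK)
=\det(1-z/a)\,{\det}_{\Ran P}\Bigl(P\,\frac{1+az}{1-z/a}\,P\Bigr).
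\end{equation}
Let $\Omega$ be the open disc having the interval $(-1/a,a)$ as a diameter. If all $z_i\in\Omega$, the last matrix has a positive definite real part, so $\det(1+zK)\ne0$. We use the Asano-Ruelle lemma~\cite{Ruelle}: if $\mathcal K$ is a closed set not containing $0$, and $A_0+A_1z+A_2z'+A_3zz'\ne0$ for all $z,z'\notin\mathcal K$, then $A_0+A_3\lambda\ne0$ for all $\lambda$ outside $\Gamma=\{-zz':z,z'\in\mathcal K\}$. Take for $\mathcal K$ the complement of $\Omega$, and apply the lemma at each site to $\det(1+zK)\det(1+z'K)$. It shows that the zeros of $G$ lie in the closed set $\Gamma$, which depends only on $n$.

This set does not meet $[0,1)$. In fact, if $-zz'>0$, then $z$ and $\bar z'$ lie on opposite rays from the origin. The origin divides every chord of $\Omega$ through it into segments whose product is $a\cdot a^{-1}=1$, so $|zz'|\ge1$. Now fix $\lambda_0\in(1/4,1)$. The function $G^{1/L}$ is analytic in a fixed rectangle around $[0,\lambda_0]$. It is bounded there by $1+|\lambda|$, owing to eq.~(\ref{had}), and it tends to $1$ on $[0,1/4]$, owing to eq.~(\ref{small}). By Vitali's theorem $G(\lambda_0)^{1/L}\to1$. Since $G(1)\le\lambda_0^{-L}G(\lambda_0)$ and $\lambda_0$ is arbitrarily close to $1$, eq.~(\ref{chi}) follows.

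To couple the bands we use the relative entropy $D(\xi\|\xi')=\E_\xi\log(\xi/\xi')$, its chain rule, and the Gibbs inequality
\begin{equation}
\E_\xi f\le D(\xi\|\xi')+\log\E_{\xi'}e^f ,
\label{gibbs}
\end{equation}
in which equality holds just for $\xi\propto e^f\xi'$. We first put eq.~(\ref{Lambda}) in entropic form, as in the duality of ref.~\cite{CC}. Let $\rho_l$ denote the marginal of $\rho$ on the orbital $l$, and define
\begin{equation}
\Phi(\rho)=\frac12\sum_lD(\rho_l\|\nu_l)-D(\rho\|\nu).
\end{equation}
Maximize $\sum_l\E_\rho\log v_l-D(\rho\|\nu)$ over $\rho$ and $v$ in the two possible orders, using eq.~(\ref{gibbs}). This shows that $\max\Phi=\log\Lambda$, that the maximum is attained exactly on $\M$, and that $\rho_l=v_l^2\nu_l$ there. By the Schwarz inequality, a maximizing $v_l$ is proportional to the conditional average of $\prod_{l'\ne l}v_{l'}$ given the occupation of $l$. As $\nu>0$, all maximizers $v$ and all $\rho\in\M$ are strictly positive.

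Let $\mu$ be the distribution of $(I_1,\dots,I_L)$ in $|\Psi\rangle$, and $\mu^l$ its marginal on the band $l$. Each band has a fixed number of electrons, so eq.~(\ref{nu}) gives
\begin{equation}
\mu=\frac{Z_G}{Z}\,\nu^{\otimes L}\prod_lF_l .
\label{mu}
\end{equation}
Put $\alpha_l=\frac12D(\mu^l\|\pi_l)-\E_\mu\log F_l$. Equation~(\ref{gibbs}) with $f=2\log F_l$ gives $\alpha_l\ge-\frac12\log\chi_l=-o(L)$. Order the sites in any way, and let $\mu_i$ be the conditional distribution of $I_i$ given the earlier sites. The chain rule and the convexity of $D$ give
\begin{equation}
D(\mu\|\nu^{\otimes L})=\sum_i\E D(\mu_i\|\nu),\qquad
D(\mu^l\|\pi_l)\le\sum_i\E D\bigl((\mu_i)_l\|\nu_l\bigr).
\label{chain}
\end{equation}
Averaging the logarithm of eq.~(\ref{mu}) over $\mu$, we reach the upper bound
\begin{equation}
\log\frac{Z}{Z_G}\le\sum_i\E\Phi(\mu_i)-\sum_l\alpha_l\le L\log\Lambda+o(L).
\label{upper}
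\end{equation}

For a lower bound, let $\omega=\bigotimes_i\omega_i$ be a product distribution with $\omega_i(I)\ge\omega_{\min}>0$, and let $\pi'_l$ be its band marginals. For arbitrary band distributions $p'_l$ we have
\begin{equation}
\log\E_\omega\prod_l\frac{p'_l}{\pi'_l}\ge-\frac{2N}{\omega_{\min}}\sum_lD(p'_l\|\pi'_l).
\label{reverse}
\end{equation}
To prove this, note that the densities $m_l$ of $\omega_i$ can be changed to any given values $m'_l$. One draws $I$ from $\omega_i$, and then fills or empties each orbital with the least probability needed. The resulting distribution $\xi_i$ satisfies $|\xi_i-\omega_i|\le2\sum_l|m'_l-m_l|$, where $|\cdot|$ is the $\ell^1$ norm. Thus, by $\log x\le x-1$ and Pinsker's inequality,
\[
D(\xi_i\|\omega_i)\le\frac{|\xi_i-\omega_i|^2}{\omega_{\min}}
\le\frac{2N}{\omega_{\min}}\sum_lD\bigl((\xi_i)_l\|(\omega_i)_l\bigr).
\]
Do this site by site, taking for $m'_l$ the conditional density under $p'_l$ given the earlier sites of the band $l$. The joint distribution $\xi$ has the band marginals $p'_l$, and the chain rule bounds $D(\xi\|\omega)$ by $(2N/\omega_{\min})\sum_lD(p'_l\|\pi'_l)$. Since $\E_\xi\log(p'_l/\pi'_l)\ge0$, eq.~(\ref{gibbs}) yields eq.~(\ref{reverse}).

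Jensen's inequality gives $D(p_l\|\pi_l)\le\log\chi_l=o(L)$. Hence the choice $\omega=\nu^{\otimes L}$, $p'_l=p_l$ shows that $\log(Z/Z_G)\ge-o(L)$ in all cases. This matches eq.~(\ref{upper}) when $\Lambda=1$.

With particle-hole symmetry we can also match it when $\Lambda>1$. Take $\rho\in\M$, with the parameters $|u_l|<1$ of eq.~(\ref{u}), and write $\rho^+=\rho$, $\rho^-=\bar\rho$. From $\rho_l=v_l^2\nu_l$ we have
$2m_l-1=2u_l/(1+u_l^2)$ and $b_l=(1-u_l^2)/(1+u_l^2)$.
For any diagonal matrix $s$ of signs define, again dropping $l$,
\begin{equation}
V=\prod_i\frac{1+us_i\sigma_i}{\sqrt{1+u^2}},\qquad
e^{-\Delta}=\E_pV,\qquad p^s=e^{\Delta}Vp,\qquad \pi^s=V^2\pi .
\end{equation}
The product distribution $\omega^s\equiv\bigotimes_i\rho^{s_i}=\Lambda^{-L}\nu^{\otimes L}\prod_lV_l$ has the band marginals $\pi^s_l$. Equation~(\ref{mu}) therefore gives the identity
\begin{equation}
\frac{Z}{Z_G}=\Lambda^Le^{-\sum_l\Delta_l}\ \E_{\omega^s}\prod_l\frac{p^s_l}{\pi^s_l},
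\label{tilt}
\end{equation}
and Jensen's inequality gives
\begin{equation}
D(p^s\|\pi^s)\le\log\sum_X\frac{p^s(X)^2}{\pi^s(X)}=2\Delta+\log\chi .
\label{Ds}
\end{equation}
To compute $\Delta$, put $W=1+usS$ and $T=u(sS+Ss)/(1+u^2)$. Since $K=S$ at half filling, $e^{-\Delta}=(1+u^2)^{-L/2}\det W$. Moreover $W^\dagger W=(1+u^2)(1+T)$, $\Tr T=0$, and the eigenvalues of $T$ lie in $(-1,1)$. On this interval $\log(1+x)\le x-x^2/4$, so
\begin{equation}
\Delta=-\tfrac12\Tr\log(1+T)\ge\tfrac18\|T\|_2^2 .
\label{Delta}
\end{equation}
For $s=s^0$ we have $T=0$ and $\Delta=0$. Equations~(\ref{reverse}), (\ref{tilt}) and (\ref{Ds}) then give $\log(Z/Z_G)\ge L\log\Lambda-o(L)$. This establishes the norm in (A) and (B).

In both cases eq.~(\ref{upper}) is thus an equality up to $o(L)$. Since $\Phi$ is continuous on a compact set, it follows that
\begin{equation}
\alpha_l=o(L),\qquad \frac1L\sum_i\E\dist(\mu_i,\M)\to0,
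\label{near}
\end{equation}
uniformly in the ordering of the sites, with distances taken in the $\ell^1$ norm. Every limit point of $\nu_\Psi=L^{-1}\sum_i\E\mu_i$ therefore lies in the convex hull of $\M$. In (A) this gives $\nu_\Psi\to\nu$. For (B), consider the average of $\rho/\nu$ over independent orbitals of densities $n_l$. It is linear in $\rho$ and equals $1$ at $\rho=\nu$, whereas on $\M$ it equals $\Lambda^{-1}\prod_l\E_\nu v_l\le\Lambda^{-1}$. So $\nu$ is outside the convex hull when $\Lambda>1$, and (B) is proved. In (C), the relation $s^0Ss^0=-S$ implies $\det S_A=0$ for odd $|A|$. Hence $p_l$ and $\mu$ are invariant under the exchange of electrons and holes. This gives $\nu_\Psi\to(\rho+\bar\rho)/2$ and $(\gamma_l)_{ii}=1/2$.

For the hopping we need the whole distribution $\mu$. Call two distributions on the lattice \emph{close} if they can be realized jointly so that the mean number of sites at which they differ is $o(L)$. If $\xi$ has the successive conditional distributions $\xi_i$, coupling it to a product distribution $\omega$ site by site makes this number at most~\cite{Marton}
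\begin{equation}
\frac12\sum_i\E|\xi_i-\omega_i|\le\sqrt{\tfrac12L\,D(\xi\|\omega)} .
\label{marton}
\end{equation}
In (A), eq.~(\ref{near}) thus shows that $\mu$ is close to $\nu^{\otimes L}$. In (C) we may assume $\rho\ne\bar\rho$, since otherwise $u=0$ and (A) applies. We must then determine how $\rho^+$ and $\rho^-$ are arranged in space.

Let $\epsilon\to0$ be a positive bound on the second expression in eq.~(\ref{near}), and average over all orderings. One of the first $\lceil\sqrt\epsilon L\rceil$ positions has mean distance at most $\sqrt\epsilon$. So there is a set $R$ of at most $\sqrt\epsilon L$ sites such that
$\sum_{i\notin R}\E\dist(\mu_i^R,\M)\le\sqrt\epsilon L$,
where $\mu_i^R$ is the distribution of $I_i$ given the configuration $I_R$ on $R$. For each $I_R$, choose $s_i$ so that $\rho^{s_i}$ is the point of $\M$ nearest to $\mu_i^R$, and put $s_i=+1$ on $R$.

Take a linear function $h$ with $h(\rho^\pm)=\pm1$. Considering which of $\rho^\pm$ is nearer to $\mu_i$, we see that
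\[
|\mu_i-\rho^{s_i}|\le{\rm const}\cdot\dist(\mu_i,\M)+1-s_ih(\mu_i).
\]
Order the sites with $R$ first. For $i\notin R$ the average of $\mu_i$ at fixed $I_R$ is $\mu_i^R$, so
$\E[1-s_ih(\mu_i)]\le{\rm const}\cdot\E\dist(\mu_i^R,\M)$.
Consequently $\sum_{i\notin R}\E|\mu_i-\rho^{s_i}|=o(L)$. That is, $\mu(\cdot|I_R)$ is close to $\omega^s$ on the average over $I_R$.

Next we show that the pattern $s$ is staggered. The closeness just proved gives
$\E\log V_l=\frac12LD(\rho_l\|\nu_l)+o(L)$.
On the other hand, eqs.~(\ref{chain}) and (\ref{near}) give
\[
D(\mu^l\|p_l)=\tfrac12D(\mu^l\|\pi_l)+\alpha_l\le\tfrac12LD(\rho_l\|\nu_l)+o(L).
\]
Conditioning on $I_R$ raises the left side, on the average, by at most the entropy of $I_R$, which is $o(L)$. Equation~(\ref{gibbs}) with $\xi=\mu^l(\cdot|I_R)$, $\xi'=p_l$ and $f=\log V_l$ now yields
\begin{equation}
0\le\E\Delta_l\le\E D\bigl(\mu^l(\cdot|I_R)\|p_l\bigr)-\E\log V_l\le o(L).
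\label{stag}
\end{equation}
If $u_l\ne0$, eq.~(\ref{Delta}) then shows that $\|sS_l+S_ls\|_2^2=2L+2\sum_{ij}s_is_j|(S_l)_{ij}|^2$ has mean $o(L)$. This proves eq.~(\ref{neel}) for the mixture of the $\omega^s$; for $u_l=0$ that statement is immediate. It carries over to $\mu$, because a change at one site changes the observable by at most $4/L$.

We can now calculate $q_l$. Fix $l$, and let $Y=(Y_i)$ be the configuration of all the other bands. For given $Y$, the band $l$ in $|\Psi\rangle$ is in a Slater determinant. Its one-electron states are those of $P_l$, multiplied at site $i$ by $\eta(Y_i\cup l)/\eta(Y_i)$. If $Q(Y)$ is the projection on their span, then
\begin{equation}
\gamma_l=\E_\mu Q(Y).
\end{equation}
Suppose $Y$ and $Y'$ differ at $k$ sites. The two spans share the vectors vanishing at these sites, which form a subspace of codimension at most $k$ in each. Thus $\|Q(Y)-Q(Y')\|_2^2\le2k$. Averages of $Q$ over close distributions consequently differ by $o(\sqrt L)$ in the norm $\|\cdot\|_2$.

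It remains to find a close distribution for which the average is known. In (C), let $\psi'(X)$ be the normalized Slater determinant whose projection $P'$ has the range $(1+us)\Ran P$. Its probabilities are $p^s(X)$. Consider the auxiliary normalized wavefunction
\begin{equation}
\Psi'(X,Y)=\psi'(X)\prod_i\sqrt{\rho^{s_i}(Y_i|X_i)},
\label{aux}
\end{equation}
where $\rho^{s_i}(Y_i|X_i)$ is a conditional probability. In (A), use the same definition with $P'=P$, $V=1$ and $\nu$ in place of $\rho^{s_i}$. This wavefunction has three properties.

First, at fixed $Y$ we have $|\Psi'|^2=p^s\omega^s/\pi^s\propto p\prod_iw(I_i)$, since the powers of $V$ cancel. The phases are also those of the original determinant. So the band $l$ is again in the state $Q(Y)$, and its density matrix $\gamma'$ is the average of $Q(Y)$ over $|\Psi'|^2$.

Second, $D(|\Psi'|^2\,\|\,\omega^s)=D(p^s\|\pi^s)$, which has mean $o(L)$ by eqs.~(\ref{chi}), (\ref{Ds}) and (\ref{stag}). By eq.~(\ref{marton}), $|\Psi'|^2$ is close to $\omega^s$ on the average, just as $\mu(\cdot|I_R)$ is. Therefore $\|\gamma_l-\E\gamma'\|_2^2=o(L)$.

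Third, $\gamma'$ can be read off from eq.~(\ref{aux}). A hop changes $X$ at two sites, and each contributes the overlap $\sum_{Y_i}\sqrt{\rho^{\pm}(Y_i|1)\rho^{\pm}(Y_i|0)}=\kappa_l(\rho)$. Hence, with no approximation,
\begin{equation}
\gamma'_{ij}=\kappa_l(\rho)^2P'_{ij}\quad(i\ne j),\qquad\gamma'_{ii}=P'_{ii}.
\label{exact}
\end{equation}

In (A) this is already eq.~(\ref{haslimit}). In (C) we still need $P'$. The matrix $W$ acts as $1+us$ on $\Ran P$ and as $1-us$ on its orthogonal complement, and the two images are orthogonal. Thus $2P'-1=WSW^{-1}$. Multiplying out with $s^2=S^2=1$, one finds
\begin{equation}
bS+(2m-1)s-(2P'-1)=(1-u^2)\,TSW^{-1}.
\end{equation}
The operator norm of $W^{-1}$ is at most $(1-|u|)^{-1}$. So the right side has squared norm at most $4\|T\|_2^2\le32\Delta$, whose mean is $o(L)$. To this accuracy the off-diagonal part of $P'$ is $b(P-\frac12)$. Inserting it in eq.~(\ref{exact}), and recalling $(\gamma_l)_{ii}=1/2$, we obtain eq.~(\ref{haslimit}) with the factor (\ref{bq}).

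Two assertions about the single-site problem are left. For (A), assume eq.~(\ref{neg}). Let $J$ be the set of those $l$ for which $v_l$ is larger when $l$ is occupied. For $l\in J$, $v_l^2$ is a nonnegative combination of $1$ and the electron number of $l$. For $l\notin J$ the same holds with the hole number. Expanding the products gives $\E_\nu\prod_{l\in J}v_l^2\le1$ and $\E_\nu\prod_{l\notin J}v_l^2\le1$, so $\Lambda=1$ by the Schwarz inequality. Equality requires the two products to be proportional. They depend on disjoint sets of orbitals and $\nu>0$, so $v_l\equiv1$.

That log-concave weights $w=w_{|I|}$ satisfy eq.~(\ref{neg}) is known~\cite{Pemantle}, and the reason is short. Fix the occupations of some orbitals, $r$ of them filled. Apart from their own factors $x_l$, two further orbitals holding $k$ electrons have the weight $\zeta_k=\sum_je_jw_{r+k+j}$, where the $e_j$ are the elementary symmetric polynomials in the remaining $x_l$. The $e_j$ are log-concave and convolution preserves log-concavity, so $\zeta_0\zeta_2\le\zeta_1^2$. Any two orbitals are thus negatively correlated under every such conditioning. Adding orbitals to $J$ one at a time gives eq.~(\ref{neg}).

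For (C), let $v^u=\prod_lv_l$ as in eq.~(\ref{u}). The quantity $\max_u\sum_Iw(I)[v^u(I)+v^{-u}(I)]$ is convex in the symmetric weight $w$, and hence differentiable almost everywhere. At a point of differentiability all maximizers have the same $v^u+v^{-u}$. Expanding in the $\sigma_l$, we see that they have the same products $u_lu_{l'}$, $l\ne l'$. A maximizer $u\ne0$ has at least three nonzero components, since otherwise the Schwarz inequality gives $\E_\nu v^u<1$. The products then fix $u$ up to sign. This completes the proof of (A)--(C).

As an example, take $N=2M$ and $\eta=g^{\min(N_\uparrow,N_\downarrow)}$, which for $M=1$ is Gutzwiller's original correlator. Up to factors which change only the normalization of $|\Psi\rangle$,
\begin{equation}
w(I)=g^{\min(k,N-k)},
\label{family}
\end{equation}
where $k$ is the number of orbitals in which $I$ differs from the fully up-polarized configuration $I^*$. If all but two of the $v_l$ are fixed, eq.~(\ref{Lambda}) becomes the singular value problem of a symmetric $2\times2$ matrix with positive entries. Both of its leading singular vectors are the Perron vector. Hence at a maximum every $v_l$ is proportional to the same $(1,y)$, the first entry referring to agreement with $I^*$. Then $\rho(I)\propto w(I)y^k$, $b=2y/(1+y^2)$, and $y$ maximizes
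\begin{equation}
f(y)=f(1/y)=(1+y^2)^{-N/2}\sum_k\binom Nk g^{\min(k,N-k)}y^k .
\label{f}
\end{equation}
For two orbitals, $N=4$, we have $f=1+2gb-\frac12(1-3g^2)b^2$. Equation~(\ref{newq}) gives $q=2g(1+b)[1-\frac12(1-3g)b]^2/f^2$, and a site holds an odd number of electrons with probability $\nu_{\rm odd}=2gb/f$. The maximum is at $b=1$ for $g\ge1/3$, and at $b=2g/(1-3g^2)$ for $g<1/3$. Therefore
\begin{align}
q&=\frac{4g}{(1+g)^2},&\nu_{\rm odd}&=\frac{4g}{(1+g)(1+3g)}&&(g\ge1/3),\label{ex1}\\
q&=\frac{2g(1-g)(1+3g)}{(1+g)^2(1-3g^2)},&\nu_{\rm odd}&=\frac{4g^2}{1-g^2}&&(g<1/3).
\end{align}
The Gutzwiller approximation gives eq.~(\ref{ex1}) for all $g$. As $g\to0$ it is wrong by a factor of two in $q$, and by a power of $g$ in $\nu_{\rm odd}$.

Let us compare this with earlier work. Equation~(\ref{newq}) is what the formulas of ref.~\cite{BGW} would give if one expanded about the staggered determinant $P'$, with $s=s^0$, instead of $P$. Both expansions describe the same wavefunction, and in both the corrections vanish term by term, so the diagrams cannot decide between them. The maximum in eq.~(\ref{Lambda}) decides. The idea that correlation can order a uniform determinant is not new. High powers of a one-dimensional determinant crystallize~\cite{SFMP}, and N\'eel order of projected nested Fermi seas has been obtained by field theory~\cite{SXW}. Lee-Yang zeros of spin-$1/2$ Gutzwiller states are studied in ref.~\cite{LY}, and the chain-rule arguments for eqs.~(\ref{upper}) and (\ref{reverse}) are of the kind used for Brascamp-Lieb inequalities and their reverses~\cite{LCCV}. What is added here is the proof of the multi-band approximation in (A), and the exact solution in (B) and (C). We have not treated correlators with spin-flip terms, and eq.~(\ref{neel}) does not assert long-range order at finite $d$. If $\Lambda>1$ and particle-hole symmetry is absent, we have shown only that the limit points of $(Z/Z_G)^{1/L}$ lie in $[1,\Lambda]$.

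We close with the Brinkman-Rice transition~\cite{BR}. The Gutzwiller approximation allows it at integer density~\cite{Okabe}. For $C=\frac12U(|I|-N/2)^2$ with $N$ even and equal half-filled bands, it gives $q=0$ and zero energy for $U\ge4(N+2)|\tilde\varepsilon|$~\cite{Lu,AF}. The wavefunction behaves differently. Consider the half-filled hypercubic lattice with hopping $t/\sqrt{2d}$, so that $\tilde\varepsilon_l\to\tilde\varepsilon=-|t|/\sqrt{2\pi}$. Let $N\ge4$ and $C(\bar I)=C(I)$. Every density-density interaction has this form, up to terms which are constant at fixed $n_l$. Use the weight (\ref{family}), with $I^*$ now any configuration minimizing $C$.

As $g\to0$, the function (\ref{f}) and its derivatives converge on $[0,1]$ to those of $(1+y^N)/(1+y^2)^{N/2}$. The only maximum of the latter is at $y=0$, where its second derivative is $-N$. For small $g$ the maximum of $f$ on $[0,1]$ is therefore unique, and (C) applies. From $f'(y)=N(g-y)+O(g^2+y^2)$ we get $y=g+O(g^2)$. Thus $\rho(I)=g^2+O(g^3)$ for $k=1$ and $\rho(I)=O(g^4)$ for $k\ge2$, which gives $q_l=2g+O(g^2)$. By eq.~(\ref{energy}),
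\begin{equation}
\lim\frac{\langle H\rangle}{L}=\min_IC(I)+2Ng\,\tilde\varepsilon+O(g^2)<\min_IC(I)
\end{equation}
for small $g>0$, however strong the interaction. For the interaction $U$ above, $g=2|\tilde\varepsilon|/U$ yields the energy $-2N\tilde\varepsilon^2/U$ to leading order in $1/U$. A Brinkman-Rice insulator has $q_l=0$, and so has energy at least $\min_IC(I)$. Hence, with two or more orbitals, it is never the variational minimum on this lattice, even if one admits only the paramagnetic Fermi sea and site-independent correlators.

\end{document}
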